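\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, xcolor, a4wide, hyperref}
\usepackage[shortlabels]{enumitem}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true, citecolor=darkblue, linkcolor=darkblue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\set}[2]{\left\{ #1 \;\middle|\; #2 \right\}}
\newcommand{\defn}[1]{\textsl{\color{darkblue} #1}}
\newcommand{\SC}{\mathbb{SC}}
\newcommand{\DC}{\mathbb{DC}}
\newcommand{\pC}{\mathsf{C}}
\newcommand{\pN}{\mathsf{N}}
\newcommand{\pP}{\mathsf{P}}
\newcommand{\pZ}{\mathsf{Z}}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\dv}{div}

\title{Universality of deformed permutahedra}
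\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every pointed rational polyhedral cone is a face of a submodular cone, that is, the deformation cone of a generalized permutahedron.
This happens as early as the dimension allows: a cone defined by an $m \times d$ matrix of $b$-bit integers appears on a ground set of size $\log_2(mdb) + O(1)$.
For graphical zonotopes, universality starts exactly at clique number four, and complete $4$-partite graphs suffice.
We also obtain two results on Edmonds' problem about the rays of the submodular cone.
The largest ratio of two non-zero coordinate widths of an indecomposable generalized permutahedron in~$\R^n$ is~$2^{\Theta(2^n)}$, contrary to a conjecture of Csirmaz.
Deciding whether a submodular function given by a circuit spans a ray is PSPACE-complete, even for $2$-polymatroids.
\end{abstract}

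\maketitle

\section*{Introduction}

A \defn{deformed permutahedron}, or \defn{generalized permutahedron}, is a polytope in~$\R^n$ all of whose edges are parallel to differences of two coordinate vectors~\cite{Postnikov}.
Up to translation, these polytopes correspond to the submodular functions on an $n$-element set, taken modulo modular functions~\cite{Edmonds}.
They form the \defn{submodular cone}~$\SC_n$, which has dimension~$2^n-n-1$.
The smallest face containing a polytope is its \defn{deformation cone}, made of the Minkowski summands of its dilates~\cite{McMullen}, and the rays are the Minkowski indecomposable deformed permutahedra.
The same cone parametrizes convex games~\cite{Shapley} and nef divisors on the permutahedral variety, and its faces are the structural conditional independence models of statistics~\cite{MPSSW}.

The problem of describing the rays of~$\SC_n$ goes back to Edmonds in 1970~\cite{Edmonds}.
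Complete lists are available only for~$n \le 5$, see~\cite{Shapley, CsirmazCsirmaz}.
There are linear algebraic criteria for extremality~\cite{RosenmullerWeidner, StudenyKroupa}, and Nguyen proved that for matroids extremality amounts to connectivity~\cite{Nguyen}.
Loho, Padrol and Poullot constructed~$2^{2^{n-2}}$ rays~\cite{LPP}.
Much less is known about how complicated a single ray can be.
Haiman and Yao bounded the entries of its primitive integer generator by~$2^{n^2 2^n}$~\cite[Thm.~5.2]{HaimanYao}.
Csirmaz studied the ratios between the values on singletons, for a class of polymatroids containing the extremal ones.
He bounded them by~$2^{2^n}$ and conjectured that their true growth is much smaller~\cite{Csirmaz}.

Another approach is to study particular faces.
Padrol, Pilaud and Poullot determined the linear span and the facets of the deformation cone of the \defn{graphical zonotope}~$\pZ_G$, and showed that this cone is simplicial exactly when~$G$ has no triangle~\cite{PPP}.
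Poullot then proved that its rays are only segments and triangles when~$G$ has no~$K_4$, and observed that larger summands appear beyond this case~\cite{Poullot}.
This raises the question of which properties are shared by all faces of the submodular cone, or at least by those coming from graphs with small cliques.

We show that rationality is the only one.
By Theorem~\ref{thm:graphical}, every pointed rational polyhedral cone is, together with its lattice, a face of the deformation cone of~$\pZ_G$ for a complete $4$-partite graph~$G$.
Up to linear isomorphism, it is even the deformation cone of a deformed permutahedron whose vertices have coordinates in~$\{0,1,2,3,4\}$.
Graphs without~$K_4$ are not universal in this sense (Proposition~\ref{prop:sharp}).

Our main result, Theorem~\ref{thm:main}, shows that universality takes place at the scale of the whole submodular cone.
If~$A$ is an $m \times d$ matrix of $b$-bit integers, then the cone of non-negative solutions of~$Ax = 0$ is a face of~$\SC_n$ as soon as $n \ge \log_2(mdb) + c$, where~$c$ is an absolute constant.
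In other words, $\SC_n$ contains every cone whose matrix can be written with a number of bits proportional to the dimension of~$\SC_n$.
A description of its rays would therefore include a description of the vertices of all rational polytopes of that size.

We complement this with two results on individual rays.
Theorem~\ref{thm:elongation} gives indecomposable deformed permutahedra in~$\R^n$ with two non-zero widths in ratio at least~$2^{2^{n-6}}$.
Hence Csirmaz's upper bound is tight up to a constant factor in the exponent.
Theorem~\ref{thm:pspace} shows that recognizing rays is PSPACE-complete for functions given by circuits.
Unless $\mathrm{NP} = \mathrm{PSPACE}$, Nguyen's theorem thus has no efficiently verifiable extension, even to polytopes with vertices in~$\{0,1,2\}^n$.

These statements are modeled on the universality theorems for traveling salesman polytopes~\cite{BilleraSarangarajan} and for $3$-way transportation polytopes~\cite{DeLoeraOnn}.
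A complexity obstruction to describing rays was found by Grabisch and Tiwary for cones of $k$-additive games~\cite{GrabischTiwary}, which in the submodular case are linear sections rather than faces of~$\SC_n$.
Our proofs borrow several known ideas.
Encoding linear systems by flows with arcs forced to be equal follows Itai~\cite{Itai}.
Modifying a uniform matroid on the words of a code is the classical construction of sparse paving matroids~\cite{KnuthGeometries}.
Placing prescribed polytopes as parallel faces of a larger deformed permutahedron is the basis of~\cite{LPP}.
The additional difficulty here is to make many such pieces exchange prescribed linear relations, without creating any other inequality or degree of freedom.

Section~\ref{sec:preliminaries} collects what we need on rational cones, submodular functions, graphical zonotopes and Gray codes.
Section~\ref{sec:graphical} treats graphical zonotopes, Section~\ref{sec:faces} proves the main theorem, and Section~\ref{sec:rays} is devoted to rays.
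The last three sections can be read independently.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Rational cones}

All our cones are polyhedral and pointed.
A \defn{rational cone} is a cone generated by lattice vectors in a real vector space endowed with a lattice.
Two rational cones are \defn{linearly equivalent} if an isomorphism between their linear spans maps one onto the other.
They are \defn{unimodularly equivalent} if such an isomorphism also identifies the lattice points of the two spans.
For~$A \in \Z^{m \times d}$, we write
\[
\pC_A := \set{x \in \R_{\ge 0}^d}{Ax = 0}.
\]

\begin{lemma}
\label{lem:normalForm}
Let~$\pC \ne \{0\}$ be a rational cone.
\begin{enumerate}[(i)]
\item $\pC$ is unimodularly equivalent to~$\pC_A$ for some integer matrix~$A$.
\item $\pC$ is linearly equivalent to the cone of non-negative solutions of a system of equations of the form~$x+y = z+w$, where the four variables need not be distinct.
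\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that~$\pC$ is full-dimensional.
Take generators~$\varphi_1, \dots, \varphi_d$ of the monoid of lattice points of its dual cone.
Since~$\pC$ is pointed, they generate the dual lattice as a group.
Hence $(\varphi_1, \dots, \varphi_d)$ identifies the lattice with the integer points of a rational subspace of~$\R^d$, and~$\pC$ with the non-negative part of this subspace.
This proves~(i).

For~(ii), delete the coordinates that vanish on~$\pC_A$, and rescale the others by positive rationals so that~$(1, \dots, 1)$ is a solution.
After clearing denominators, each equation compares two sums of variables with the same number of terms.
Adding copies of~$x_1$ to both sides, we make this number a power of two, at least~$2$.
As long as it exceeds~$2$, we group the terms in pairs and replace each pair~$x+y$ by a new variable~$z$, subject to~$x+y = z+z$.
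The new variables are non-negative linear combinations of the old ones.
\end{proof}

\subsection{The submodular cone}

Let~$V$ be a finite set.
We abbreviate $S \cup \{u\}$ and $S \ssm \{u\}$ by~$S+u$ and~$S-u$, and write~$[\,\cdot\,]$ for the truth value of a statement.
A \defn{square}~$(u,v \mid S)$ is given by distinct~$u,v \in V$ and~$S \subseteq V \ssm \{u,v\}$.
Its \defn{bottom} is~$S$, its \defn{middle sets} are~$S+u$ and~$S+v$, and its \defn{top} is~$S+u+v$.
For~$f : 2^V \to \R$, the \defn{marginal} of~$v \notin S$ at~$S$ is $\partial_v f(S) := f(S+v) - f(S)$, and we set
\[
\ell_f(u,v \mid S) := f(S+u) + f(S+v) - f(S) - f(S+u+v) = \partial_v f(S) - \partial_v f(S+u).
\]
The function~$f$ is \defn{submodular} if~$\ell_f \ge 0$.
It is \defn{modular} if~$\ell_f = 0$, which means that~$f(S)$ is an affine function of the characteristic vector of~$S$.
The \defn{submodular cone}~$\SC_V$ is the cone of submodular functions modulo modular ones, and we write~$\SC_n$ when~$|V| = n$.
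Its lattice consists of the classes of integer-valued functions.
Its faces are obtained by imposing~$\ell_f = 0$ on some set of squares.

We use the following standard dictionary~\cite{Edmonds, Postnikov, MPSSW}.
A submodular function with~$f(\varnothing) = 0$ defines the deformed permutahedron
\[
\pP_f := \Big\{ x \in \R^V \;\Big|\; \sum_{v \in V} x_v = f(V) \text{ and } \sum_{v \in S} x_v \le f(S) \text{ for all } S \subseteq V \Big\}.
\]
The coordinates of its vertices are marginals of~$f$, the lattice lengths of its edges are the positive values of~$\ell_f$, and its \defn{width} in the coordinate~$v$ is
\[
\wid_v(f) := \partial_v f(\varnothing) - \partial_v f(V-v).
\]
We always take deformation cones modulo translations.
Then~$\DC(\pP_f)$ is the smallest face of~$\SC_V$ containing~$f$, and its linear span consists of the functions~$g$ such that~$\ell_g$ vanishes wherever~$\ell_f$ does.

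The next lemma is essentially the extremality criterion of Rosenm\"uller and Weidner~\cite{RosenmullerWeidner}.

\begin{lemma}
\label{lem:rigid}
Let~$w \in \R_{>0}^V$ and~$k \in \R$, and write $w(S) := \sum_{v \in S} w_v$.
Let~$\mathcal{D}$ be a lower set of~$2^V$ on which~$w \le k$, and~$\mathcal{U}$ an upper set on which~$w \ge k$.
Assume that the characteristic vectors of the members of~$\mathcal{D} \cap \mathcal{U}$ affinely span the hyperplane~$w = k$.
If~$\ell_g$ vanishes on all squares contained in~$\mathcal{D}$ and on all squares contained in~$\mathcal{U}$, then there are a modular function~$m$ and a real number~$\tau$ such that
\[
g(S) = m(S) + \tau \min(w(S), k) \qquad \text{for all } S \in \mathcal{D} \cup \mathcal{U}.
\]
\end{lemma}

\begin{proof}
Let~$m_1$ be the modular function that agrees with~$g$ on the sets of size at most~$1$.
By induction on the size, $g = m_1$ on~$\mathcal{D}$.
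Symmetrically, $g$ agrees on~$\mathcal{U}$ with a modular function~$m_2$.
Since~$m_1 - m_2$ vanishes on~$\mathcal{D} \cap \mathcal{U}$, it equals~$\tau(w-k)$ for some~$\tau$.
Take~$m := m_2 - \tau k$.
\end{proof}

\begin{example}
\label{ex:smallRays}
By Lemma~\ref{lem:rigid}, the function~$\min(|S|,k)$ spans a ray for every integer~$0 < k < |V|$.
The same holds for~$\min(w(S),k)$ with~$w = (2,1,1,1)$ and~$k \in \{2,3\}$.
Indeed, the four sets $\{1\}$, $\{2,3\}$, $\{2,4\}$, $\{3,4\}$ of weight~$2$ are affinely independent, and so are their complements.
\end{example}

\subsection{Graphical zonotopes}

The \defn{graphical zonotope}~$\pZ_G$ of a graph~$G = (V,E)$ is the Minkowski sum of the segments~$[e_u, e_v]$ over~$\{u,v\} \in E$.
Write~$s_v := [v \in S]$.
Modulo modular functions, each function on~$2^V$ has a unique expansion
\begin{equation}
\label{eq:expansion}
f(S) = \sum_{|K| \ge 2} y_K \prod_{v \in K} s_v,
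\end{equation}
and it is a lattice point if and only if all the~$y_K$ are integers.
In these coordinates, we have the following description.

\begin{proposition}[{\cite[Prop.~2.4 and Thm.~2.5]{PPP}}]
\label{prop:PPP}
The cone~$\DC(\pZ_G)$ is the face of~$\SC_V$ defined by~$\ell_f(u,v \mid S) = 0$ for all~$\{u,v\} \notin E$ and all~$S$.
Its linear span consists of the functions~\eqref{eq:expansion} in which only cliques of~$G$ occur.
\end{proposition}

In particular, $\DC(\pZ_H)$ is a face of~$\DC(\pZ_G)$ for every subgraph~$H$ of~$G$, and~$\SC_n$ is a face of~$\SC_{n+1}$.

\subsection{Gray codes}
\label{subsec:gray}

An \defn{edge} of the cube~$2^U$ is a pair~$(S, S+u)$ with~$u \notin S$.
We call~$S$ its \defn{lower end} and~$S+u$ its \defn{upper end}.
A matching~$M$ of the cube is \defn{separated} if it contains every edge~$(S,S')$ such that~$S$ is the lower end of some edge of~$M$ and~$S'$ is the upper end of some edge of~$M$.

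For~$U = \{1, \dots, k\}$, let~$M_1$ be the matching formed by all edges~$(S, S+1)$.
Consider also the edges~$(S, S \cup \{j+1\})$, where~$S \ne \varnothing$, $j = \min S < k$ and~$j+1 \notin S$.
Those with~$j$ even form a matching~$M_2$, and those with~$j$ odd form a matching~$M_3$.
The union of these three matchings is the \defn{reflected Gray code}~\cite[Sec.~7.2.1.1]{KnuthTAOCP}.
It is a Hamiltonian path $S_0 = \varnothing, S_1, \dots, S_{2^k-1}$ of the cube, in which the edges of~$M_1$ are those joining~$S_{2h}$ and~$S_{2h+1}$.

\begin{lemma}
\label{lem:gray}
The matchings~$M_1$, $M_2$ and~$M_3$ are separated.
Moreover, if~$M$ is a separated matching of~$2^U$, then the edges~$(S \cup R, S' \cup R)$ for~$(S,S') \in M$ and~$R \subseteq U'$ form a separated matching of~$2^{U \sqcup U'}$.
\end{lemma}

\begin{proof}
This is clear for~$M_1$.
Let~$S$ be a lower end and~$S+u$ an upper end of~$M_2$, with minima~$j$ and~$j'$.
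If~$j = j'$, then~$u = j+1$ and the edge belongs to~$M_2$.
Otherwise~$u = j' < j$ and~$j'+1 \in S$.
This forces~$j = j'+1$, although~$j$ and~$j'$ have the same parity.
The argument for~$M_3$ is identical.

For the last claim, an edge from a lower end to an upper end cannot add an element of~$U'$, since no set is both a lower end and an upper end of~$M$.
It thus adds an element of~$U$, and we use that~$M$ is separated.
\end{proof}

\section{Faces of graphical deformation cones}
\label{sec:graphical}

In this section, we encode a linear system by a network, and the network by a graph built from tetrahedra.
The tetrahedra will carry the variables and the triangles will carry the equations.

\subsection{Colored networks}
\label{subsec:networks}

A \defn{colored network}~$D$ is a loopless directed multigraph whose arcs are colored by~$\Z/3\Z$.
Given real values~$x$ on its arcs, let~$\dv_i x(p)$ be the total value of the arcs of color~$i$ leaving the node~$p$, minus that of the arcs of color~$i$ entering~$p$.
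We set
\[
\pC(D) := \set{x \ge 0}{\dv_0 x(p) = \dv_1 x(p) = \dv_2 x(p) \text{ for all nodes } p}.
\]

\begin{lemma}
\label{lem:network}
Every cone~$\pC_A$ is unimodularly equivalent to~$\pC(D)$ for some colored network~$D$.
\end{lemma}

\begin{proof}
Write each equation as an equality between two sums of variables, with repetitions.
Add the equation $x_j + x_j = x_j + x_j$ for each~$j$, and then add a copy of every equation with its two sides exchanged.
Each variable~$x_j$ now occurs the same number~$k_j \ge 1$ of times in left sides as in right sides.

Create one \defn{equation node} per equation.
For each~$j$, create \defn{sources}~$p_{j,h}$ and \defn{sinks}~$q_{j,h}$ indexed by~$h \in \Z/k_j\Z$, with arcs~$p_{j,h} \to q_{j,h}$ of color~$1$ and~$p_{j,h} \to q_{j,h+1}$ of color~$2$.
Match the left occurrences of~$x_j$ with these sources, and add an arc of color~$0$ from each source to the node of the corresponding equation.
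Similarly, match the right occurrences with the sinks, and add arcs of color~$0$ from the equation nodes to the sinks.

At a source or a sink, the condition defining~$\pC(D)$ says that the three incident arcs have the same value.
Hence all the arcs created for~$j$ share one value~$x_j$.
At an equation node we have~$\dv_1 = \dv_2 = 0$, so the condition is the corresponding equation.
\end{proof}

\subsection{Chains of tetrahedra}

Let~$D$ be a colored network.
We define a graph~$G(D)$ as follows.
Each node~$p$ gives a \defn{node triangle}~$\{p_0, p_1, p_2\}$, indexed by~$\Z/3\Z$.
Each arc~$p \to q$ of color~$i$ gives five new \defn{inner vertices}~$v_3, \dots, v_7$, and the \defn{chain}
\[
(v_0, \dots, v_{10}) := (p_{i-1}, p_i, p_{i+1}, v_3, v_4, v_5, v_6, v_7, q_{i-1}, q_i, q_{i+1}),
\]
in which we join~$v_j$ and~$v_h$ whenever~$0 < |j-h| \le 3$.
We call \defn{tetrahedra} the cliques of size~$4$.
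The \defn{link}~$\Lambda_e$ of an edge~$e$ is the subgraph induced on the common neighbors of its endpoints.

\begin{lemma}
\label{lem:graph}
The graph~$G(D)$ is $4$-colorable.
Its tetrahedra are the sets $K_j := \{v_j, \dots, v_{j+3}\}$, for $0 \le j \le 7$, of all the chains.
Each triangle other than a node triangle belongs to exactly one chain.
All the links are forests.
\end{lemma}

\begin{proof}
Give~$p_i$ the color~$i$, and extend this coloring along each chain with period~$4$, using a fourth color on~$v_3$ and~$v_7$.
No edge joins two distinct node triangles, so each chain is an induced subgraph, and a clique without inner vertices lies in a node triangle.
A clique containing an inner vertex lies in the chain of this vertex.
This gives the claims on tetrahedra and triangles.

Within a chain, the links of~$\{v_j, v_{j+1}\}$, $\{v_j, v_{j+2}\}$ and~$\{v_j, v_{j+3}\}$ are the paths
\[
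v_{j-2} \, v_{j-1} \, v_{j+2} \, v_{j+3}, \qquad v_{j-1} \, v_{j+1} \, v_{j+3} \qquad\text{and}\qquad v_{j+1} \, v_{j+2},
\]
where indices outside~$\{0, \dots, 10\}$ are omitted.
For an edge of a node triangle, the paths coming from different chains share only the third vertex of that triangle.
\end{proof}

\begin{proposition}
\label{prop:networkFace}
The cone~$\pC(D)$ is unimodularly equivalent to a face of~$\DC(\pZ_{G(D)})$.
\end{proposition}

\begin{proof}
Equip each tetrahedron~$K = K_j$ with its own linear order
\[
v_{j+1} \prec_K v_{j+3} \prec_K v_j \prec_K v_{j+2}.
\]
An edge~$\{w,w'\}$ of a link~$\Lambda_e$ determines the tetrahedron~$K = e+w+w'$, and we orient it~$w \to w'$ if~$w \prec_K w'$.
Call a set of vertices of~$\Lambda_e$ \defn{closed} if no arc leaves it.
We consider the face~$\mathsf{F}$ of~$\DC(\pZ_{G(D)})$ defined by~$\ell_f(e \mid S) = 0$ for all edges~$e$ and all closed sets~$S$ of~$\Lambda_e$.

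Let~$f$ be a function~\eqref{eq:expansion} in which only cliques occur, as in Proposition~\ref{prop:PPP}.
For a triangle~$T$ and~$w \in T$, let~$\beta_T(w)$ be the sum of the~$y_K$ over the tetrahedra~$K = T+w'$ such that~$w \prec_K w'$.
For each edge~$e$, we have
\begin{align*}
\ell_f(e \mid S)
& = - y_e - \sum_{w \in \Lambda_e} y_{e+w} \, s_w - \sum_{w \to w'} y_{e+w+w'} \, s_w s_{w'} \\
& = - y_e - \sum_{w \in \Lambda_e} \big( y_{e+w} + \beta_{e+w}(w) \big) s_w + \sum_{w \to w'} y_{e+w+w'} \, s_w (1-s_{w'}).
\end{align*}
The last sum vanishes on closed sets.
Since~$\Lambda_e$ is acyclic, some maximal chain of subsets of its vertices consists of closed sets, and only the zero affine function vanishes on such a chain.
The equations of~$\mathsf{F}$ are therefore equivalent to
\begin{equation}
\label{eq:triangleConditions}
y_e = 0 \text{ for all edges } e,
\qquad
y_T = -\beta_T(w) \text{ for all triangles } T \text{ and all } w \in T.
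\end{equation}
When they hold, only the last sum remains.
If~$S$ is the component of~$w$ in the forest~$\Lambda_e$ deprived of an arc~$w \to w'$, this sum equals~$y_{e+w+w'}$.
Hence~$f$ is submodular if and only if~$y_K \ge 0$ for all tetrahedra~$K$.
It follows that~$\mathsf{F}$ is unimodularly equivalent to the cone of non-negative vectors~$(y_K)$, indexed by the tetrahedra, for which each~$\beta_T$ is a constant function on~$T$.

It remains to examine the triangles.
\begin{itemize}
\item The triangles~$K_j - v_{j+1}$ and~$K_j - v_{j+2}$ lie in no tetrahedron other than~$K_j$. Their functions~$\beta_T$ are the constants~$0$ and~$y_{K_j}$, so they impose no condition.
\item For~$1 \le j \le 7$, the triangle~$T = \{v_j, v_{j+1}, v_{j+2}\}$ lies exactly in~$K_{j-1}$ and~$K_j$. We find $\beta_T(v_{j+1}) = y_{K_j}$ and~$\beta_T(v_j) = \beta_T(v_{j+2}) = y_{K_{j-1}}$. These triangles thus force all tetrahedra in the chain of an arc~$r$ to have the same coefficient~$x_r$.
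\item For the triangle~$T$ of a node~$p$, an outgoing arc~$r$ of color~$i$ adds~$x_r$ to~$\beta_T(p_i)$. An incoming arc~$r$ of color~$i$ adds~$x_r$ to~$\beta_T(p_{i-1})$ and to~$\beta_T(p_{i+1})$. Therefore
\begin{equation}
\label{eq:nodeTriangle}
\beta_T(p_i) = \dv_i x(p) + \sum_{r \text{ entering } p} x_r .
\end{equation}
\end{itemize}
The conditions given by the node triangles are exactly the equations of~$\pC(D)$.
\end{proof}

\subsection{Universal graphical deformation cones}

\begin{theorem}
\label{thm:graphical}
Let~$\pC$ be a pointed rational polyhedral cone.
\begin{enumerate}[(i)]
\item For all large~$n$, the cone~$\pC$ is unimodularly equivalent to a face of~$\DC(\pZ_{K_{n,n,n,n}})$.
\item There are a $4$-colorable graph~$G = (V,E)$ of maximal degree at most~$10$, and a deformation~$\pP$ of~$\pZ_G$ with vertices in~$\{0,1,2,3,4\}^V$, such that~$\DC(\pP)$ is linearly equivalent to~$\pC$.
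\end{enumerate}
\end{theorem}

\begin{proof}
The cone~$\{0\}$ is the deformation cone of a point, so we assume that~$\pC \ne \{0\}$.
Part~(i) follows from Lemmas~\ref{lem:normalForm}\,(i) and~\ref{lem:network} and Proposition~\ref{prop:networkFace}, since~$G(D)$ is a subgraph of~$K_{n,n,n,n}$ for large~$n$.

For~(ii), apply the construction of Lemma~\ref{lem:network} to the system of Lemma~\ref{lem:normalForm}\,(ii).
Every equation node of~$D$ then has two incoming and two outgoing arcs.
Inner vertices of~$G(D)$ have degree~$6$, the vertices of sources and sinks have degree~$8$, and those of equation nodes have degree~$10$.

The vector~$x = (1, \dots, 1)$ lies in the relative interior of~$\pC(D)$.
It thus gives an integer-valued submodular function~$f$ such that~$\DC(\pP_f)$ is linearly equivalent to~$\pC$.
It suffices to check that its widths~$\wid_v(f) = -\sum_{K \ni v} y_K$ are at most~$4$, the sum being over all cliques in~\eqref{eq:expansion}.
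Apart from the node triangles, a chain contributes to~$f$ the polynomial
\[
\sum_{j=0}^7 \big( s_{v_j} s_{v_{j+1}} s_{v_{j+2}} s_{v_{j+3}} - s_{v_j} s_{v_{j+1}} s_{v_{j+3}} \big) - \sum_{j=1}^7 s_{v_j} s_{v_{j+1}} s_{v_{j+2}} .
\]
It therefore contributes $0,1,1,2,2,2,2,2,1,0,0$ to the widths of~$v_0, \dots, v_{10}$.
In total, the chains contribute~$2$ to the width of every vertex.
By~\eqref{eq:triangleConditions} and~\eqref{eq:nodeTriangle}, a node triangle adds~$1$ to the widths of its vertices for a source, and~$2$ for a sink or an equation node.
\end{proof}

The bound~$4$ on the coordinates cannot be replaced by~$1$, since matroid polytopes are products of indecomposable polytopes~\cite{Nguyen} and so have simplicial deformation cones.
We do not know whether~$2$ or~$3$ would suffice.
The number of colors, on the other hand, is optimal.

\begin{proposition}
\label{prop:sharp}
If~$G$ has no~$K_4$, then every $3$-dimensional face of~$\DC(\pZ_G)$ is simplicial.
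\end{proposition}

\begin{proof}
By~\cite[Thm.~3.3]{Poullot}, the rays of~$\DC(\pZ_G)$ are segments and triangles.
They are thus the standard simplices~$\triangle_e$ and~$\triangle_T$ of the edges and triangles of~$G$, and the reflections~$\nabla_T$ of the~$\triangle_T$ through the origin.
The~$\triangle_e$ and~$\triangle_T$ are linearly independent~\cite[Thm.~2.5]{PPP}, and $\triangle_T + \nabla_T = \sum_{e \subset T} \triangle_e$ up to translation.
A face with linearly dependent rays must therefore contain both~$\triangle_T$ and~$\nabla_T$ for some~$T$.
It then contains the three~$\triangle_e$ with~$e \subset T$ as well, and has dimension at least~$4$.
\end{proof}

\begin{example}
Let~$D$ be a directed cycle with~$k \ge 2$ arcs of color~$0$.
Then~$\pC(D)$ is a half-line, and~$G(D)$ is the third power of the cycle on~$\Z/8k\Z$.
Hence the function
\[
\sum_{j \in \Z/8k\Z} s_j s_{j+1} \big( s_{j+2} s_{j+3} - s_{j+2} - s_{j+3} \big)
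\]
spans a ray.
Its polytope uses all the edge directions of~$\pZ_{G(D)}$, so it has dimension~$8k-1$.
Graphs without~$K_5$ thus give indecomposable summands of unbounded dimension, to be compared with the computations of~\cite[Sec.~4]{Poullot}.
\end{example}

\section{Faces of the submodular cone}
\label{sec:faces}

The construction of Section~\ref{sec:graphical} spends several elements of the ground set on each variable.
We now spend only a bounded number of \emph{subsets} of the ground set on each bit of the system.

\subsection{A first large face}

Let~$\pN_V$ be the cone of pairs~$(t, \delta) \in \R \times \R^{2^V}$ such that
\[
0 \le \delta(S) \le t \text{ for all } S \subseteq V,
\qquad\text{and}\qquad
t + \ell_\delta(u,v \mid S) \ge 0 \text{ for all squares.}
\]
Its advantage over~$\SC_V$ is that each value of~$\delta$ can be set to~$0$ by passing to a face.

\begin{proposition}
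\label{prop:largeFace}
For~$|V| \ge 3$, the cone~$\pN_V$ is unimodularly equivalent to a face of~$\SC_{|V|+8}$.
\end{proposition}

\begin{proof}
We first define five functions~$\pi_1, \dots, \pi_5 : 2^V \to \{0,1\}$.
For~$i \le 4$, let~$\pi_i(S) = 0$ if and only if~$|S|$ is congruent to~$i$ or to~$i+1$ modulo~$4$.
Fix~$u_0 \in V$, and let~$\pi_5(S) = 0$ if and only if~$S = \{u_0\}$.
In all five cases~$\ell_{\pi_i} \ge -1$, that is, $(1, \pi_i) \in \pN_V$.

Let~$B := \mathbb{F}_2^3$.
Its $14$ affine planes form $7$ complementary pairs, and two distinct planes share at most two points.
We \defn{mark} five of these pairs, numbered from~$1$ to~$5$, and one further plane~$H_0$.
Given~$(t, \delta) \in \R \times \R^{2^V}$, set~$\delta_{H_0} := \delta$, and~$\delta_H := t \pi_i$ for both planes~$H$ of the $i$th pair.
For~$S \subseteq V$ and~$T \subseteq B$, define
\[
f_{t,\delta}(S \sqcup T) := - t \binom{|S|}{2} - t \, |S| \, |T| + \rho_S(T),
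\quad\text{where}\quad
\rho_S(T) :=
\begin{cases}
3t + \delta_T(S) & \text{if $T$ is marked,} \\
t \min(|T|, 4) & \text{otherwise.}
\end{cases}
\]
For~$u,v \in V$ and~$a,b \in B$, the function~$\ell_{f_{t,\delta}}$ takes the following values.
\begin{enumerate}[(a)]
\item A square~$(a,b \mid S \sqcup T)$ involves at most one marked plane. If it involves none, the value is~$t\,[|T| = 3]$. If a marked plane~$H$ is a middle set of~$(a,b \mid T)$, the value is~$\delta_H(S)$. If~$H$ is its top or its bottom, the value is~$t - \delta_H(S)$.
\item On~$(u,a \mid S \sqcup T)$, the value is~$t + \partial_a \rho_S(T) - \partial_a \rho_{S+u}(T)$.
\item On~$(u,v \mid S \sqcup T)$, the value is~$t + \ell_{\delta_T}(u,v \mid S)$ if~$T$ is marked, and~$t$ otherwise.
\end{enumerate}
When~$0 \le \delta \le t$, all the marginals of~$\rho_S$ lie in~$[0,t]$, so the values~(b) are non-negative.
Hence~$f_{t,\delta}$ is submodular if and only if~$(t, \delta) \in \pN_V$.
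By~(a), the linear map~$(t, \delta) \mapsto f_{t,\delta}$ is injective modulo modular functions, and~$f_{t,\delta}$ is a lattice point if and only if~$(t, \delta)$ is integral.

Call a square \defn{tight} if~$\ell_{f_{t,\delta}}$ vanishes on it for all~$(t,\delta)$.
Let~$g$ be any function such that~$\ell_g$ vanishes on the tight squares.
To prove that the image of~$\pN_V$ is a face, it suffices to show that~$g$ equals some~$f_{t,\delta}$ up to a modular function.

We begin with the squares~(a).
The unmarked $4$-subsets of~$B$ affinely span the hyperplane~$|T| = 4$.
Indeed, for distinct~$a,b \in B$, take three points~$R$ of a plane avoiding~$a$ and~$b$; then neither~$R+a$ nor~$R+b$ is a plane.
For each~$S$, apply Lemma~\ref{lem:rigid} to~$g(S \sqcup \cdot)$, with the unmarked sets of size at most~$4$ and those of size at least~$4$.
We obtain real numbers~$c(S)$, $m_a(S)$, $\tau(S)$ and~$d_H(S)$ such that
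\[
g(S \sqcup T) = c(S) + \sum_{a \in T} m_a(S) +
\begin{cases}
3\tau(S) + d_T(S) & \text{if $T$ is marked,} \\
\tau(S) \min(|T|, 4) & \text{otherwise,}
\end{cases}
\]
where the first case is just the definition of~$d_T(S)$.
The computation~(a) applies to~$g$, with~$\tau(S)$ and~$d_H(S)$ in place of~$t$ and~$\delta_H(S)$.
If~$H$ belongs to the $i$th pair, the tight squares thus give~$d_H(S) = 0$ when~$\pi_i(S) = 0$, and~$d_H(S) = \tau(S)$ when~$\pi_i(S) = 1$.
In short, $d_H = \tau \pi_i$.

We turn to the squares~(b).
Given~$u \notin S$ and~$a \in B$, choose~$i \le 4$ with~$\pi_i(S) = 0$ and~$\pi_i(S+u) = 1$, and let~$H$ be the plane of the $i$th pair that contains~$a$.
The square~$(u,a \mid S \sqcup (H-a))$ is tight, whence
\begin{equation}
\label{eq:slopes}
m_a(S) = m_a(S+u) + \tau(S+u).
\end{equation}
After subtracting a modular function from~$g$, we have~$m_a(\varnothing) = 0$ for all~$a$.
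By~\eqref{eq:slopes}, all the~$m_a$ are then equal to one function~$m$.
Setting~$h := c + 4m + 3\tau$, we get~$g(S \sqcup H) = h(S) + d_H(S)$ for every marked plane~$H$.

We finish with the squares~(c).
Fix a square~$(u,v \mid S)$ of~$2^V$.
One of~$\pi_1, \dots, \pi_4$ equals~$1$ only on its top, and another one equals~$1$ only on its bottom.
The corresponding squares~$(u,v \mid S \sqcup H)$ are tight, so that
\begin{equation}
\label{eq:curvature}
\tau(S+u+v) = \ell_h(u,v \mid S) = \tau(S).
\end{equation}
For~$v \ne u_0$ and~$H$ in the fifth pair, the square~$(u_0, v \mid H)$ is tight as well.
It gives
\[
\ell_h(u_0, v \mid \varnothing) = \tau(\varnothing) + \tau(\{u_0,v\}) - \tau(\{v\}),
\]
and hence~$\tau(\{v\}) = \tau(\varnothing)$ by~\eqref{eq:curvature}.
Since~$|V| \ge 3$, we also have~$\tau(\{u_0\}) = \tau(\{u_0,v,v'\}) = \tau(\{v\})$ for a third element~$v'$.
By~\eqref{eq:curvature}, the function~$\tau$ is therefore a constant~$t$.

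Now~\eqref{eq:slopes} gives~$m(S) = -t|S|$, and~\eqref{eq:curvature} gives~$\ell_c = \ell_h = t$.
Thus~$c(S) = -t\binom{|S|}{2}$ up to a modular function, and~$g$ is equivalent to~$f_{t,\delta}$ for~$\delta = d_{H_0}$.
\end{proof}

\subsection{Local systems}

A \defn{local system} with parameters~$(p,r)$ on a cube~$2^U$ consists of $p$ separated matchings, of at most~$r$ variables located at each~$S \subseteq U$, and of equations of two kinds:
\begin{itemize}
\item equations~$x = 0$,
\item \defn{additions}~$x = y+z$, where~$x$ and~$y$ are distinct variables located at~$S$, the variable~$z$ is located at~$S'$, and~$(S,S')$ is an edge of one of the matchings, with lower end~$S$.
\end{itemize}
Its \defn{solution cone} is the set of its non-negative solutions.
A variable is \defn{dominant} if it is at least as large as every other variable at all points of this cone.

\begin{proposition}
\label{prop:local}
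If a local system with parameters~$(p,r)$ on~$2^U$ has a dominant variable, then its solution cone is unimodularly equivalent to a face of~$\pN_V$, where~$|V| = |U| + 3r + p(3r)^3$.
\end{proposition}

\begin{proof}
Number the variables located at each~$S$ by distinct integers between~$1$ and~$r$.
The \defn{letter} of a variable located at~$S$ is the pair formed by its number and by the residue of~$|S|$ modulo~$3$.
The \defn{letter} of an addition~$x = y+z$ is the quadruple formed by the letters of~$x,y,z$ and by the index of a matching containing its edge.
Let~$V$ be the disjoint union of~$U$ and of all the $3r + p(3r)^3$ possible letters.

We declare the following subsets of~$V$ \defn{active}.
A variable~$x$ located at~$S$ with letter~$a$ gives the active set~$S+a$.
An addition~$x = y+z$ on an edge~$(S,S')$, with letter~$e$ and whose variables have the letters~$a,b,c$, gives the active sets
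\[
X := S+a+e, \qquad Y := S+a+b+e, \qquad Z := S'+a+c+e.
\]
The letters~$a,b,c$ are distinct.
All active sets are distinct, since an addition is determined by its letter and by one end of its edge.
Moreover, the letters of an active set~$W$ determine~$|W \cap U|$ modulo~$3$.

We claim that the only squares whose bottom and top are both active are the following four, for each addition:
\begin{equation}
\label{eq:fourSquares}
S+a \subset Y, \qquad S+b \subset Y, \qquad S'+c \subset Z, \qquad X \subset Z.
\end{equation}
Let~$W \subset W'$ be active with~$|W' \ssm W| = 2$.
They cannot have the same letters, because their residues would then differ by~$2$.
Three cases remain.
\begin{itemize}
\item If~$W$ has one letter and~$W'$ has two, then their residues differ by~$1$. This is impossible, as both are the residue of their common letter.
\item If~$W$ has one letter and~$W'$ has three, then~$W \cap U = W' \cap U$. The variable letters of~$W'$ with the right residue give the first three pairs of~\eqref{eq:fourSquares}.
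\item If~$W$ has two letters and~$W'$ has three, then they come from additions with the same letter~$e$, and their residues differ by~$1$. So~$W$ is of type~$X$ and~$W'$ is of type~$Z$. The edge~$(W \cap U, W' \cap U)$ goes from a lower end to an upper end of the matching specified by~$e$. As this matching is separated, the edge belongs to it, and the two additions coincide.
\end{itemize}
This proves the claim.
The first square of~\eqref{eq:fourSquares} has~$X$ as a middle set.
The other middle sets of these squares are
\[
S+a+b, \quad S+b+e, \quad S'+a+c, \quad S'+c+e, \quad S'+a+e, \quad S+a+c+e.
\]
None of them is active: the first four do not have the letters of an active set, and the last two have the wrong residue.

For~$(t,\delta) \in \pN_V$, assign to each variable the value of~$\delta$ on its active set.
Let~$\mathsf{F}$ be the face of~$\pN_V$ on which~$\delta$ vanishes on all inactive sets, the equations~$x = 0$ hold, the dominant variable equals~$t$, and~$t + \ell_\delta = 0$ on all squares~\eqref{eq:fourSquares}.
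The last conditions read
\[
x + \delta(Y) = t + \delta(X), \qquad y + \delta(Y) = t, \qquad z + \delta(Z) = t, \qquad \delta(X) + \delta(Z) = t.
\]
They are equivalent to~$x = y+z$ together with
\begin{equation}
\label{eq:gateValues}
\delta(X) = z, \qquad \delta(Y) = t-y, \qquad \delta(Z) = t-z.
\end{equation}
Hence~$\mathsf{F}$ maps injectively to the solution cone, and all coordinates of~$(t,\delta)$ are integer linear forms in the variables.

Conversely, take a non-negative solution.
Let~$t$ be the value of the dominant variable, and define~$\delta$ by the values of the variables, by~\eqref{eq:gateValues}, and by~$0$ on inactive sets.
Then~$0 \le \delta \le t$.
This implies~$t + \ell_\delta \ge 0$ on every square whose top or bottom is inactive, while~$t + \ell_\delta = 0$ on the squares~\eqref{eq:fourSquares}.
Therefore~$(t,\delta) \in \mathsf{F}$.
\end{proof}

\subsection{The universality theorem}

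\begin{theorem}
\label{thm:main}
There is an absolute constant~$c$ with the following property.
Let~$m,d,b$ be positive integers, and let~$A \in \Z^{m \times d}$ have entries of absolute value less than~$2^b$.
Then the cone $\{x \in \R_{\ge 0}^d \mid Ax = 0\}$ is unimodularly equivalent to a face of~$\SC_n$ for every
\[
n \ge \log_2(mdb) + c.
\]
\end{theorem}

\begin{proof}
Consider the grid of the points~$P = (i,j,k)$ with~$1 \le i \le m$, $1 \le j \le d$ and~$0 \le k < b$.
Fix a Hamiltonian path of this grid that sweeps the layers~$i = 1, \dots, m$ one after the other, and let~$P'$ be the predecessor of~$P$ on this path.
Let~$\varepsilon_P^\pm$ be the coefficient of~$2^k$ in the binary expansion of~$\max(\pm A_{ij}, 0)$.
Place four variables~$\xi_P, \alpha_P^+, \alpha_P^-, \sigma_P$ at each point, subject to
\[
\xi_{(i+1,j,0)} = \xi_{(i,j,0)}, \qquad
\xi_{(i,j,k+1)} = \xi_{(i,j,k)} + \xi_{(i,j,k)}, \qquad
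\alpha_P^\pm = \alpha_{P'}^\pm + \varepsilon_P^\pm \, \xi_P, \qquad
\sigma_P = \sigma_{P'} + \xi_P,
\]
where the terms indexed by~$P'$ are omitted at the first point.
Impose moreover~$\alpha_P^+ = \alpha_P^-$ at the last point of each layer.

Set~$x_j := \xi_{(1,j,0)}$.
Then~$\xi_{(i,j,k)} = 2^k x_j$, and all the variables are non-negative integer combinations of the~$x_j$.
At the last point of the $i$th layer, $\alpha_P^+ - \alpha_P^-$ is the sum of the first~$i$ coordinates of~$Ax$.
The cone of non-negative solutions is therefore unimodularly equivalent to~$\pC_A$.
Each variable is a sum of distinct~$\xi_P$, so the last~$\sigma_P$ is dominant.

We now turn this system into a local one.
Let~$U := U_1 \sqcup U_2 \sqcup U_3 \sqcup \{*\}$, where~$U_1, U_2, U_3$ have sizes $\lceil \log_2 m \rceil$, $\lceil \log_2 d \rceil$ and~$\lceil \log_2 b \rceil$.
Encoding each of the three coordinates by a Gray code identifies the points of the grid with subsets of~$U - *$.
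By Lemma~\ref{lem:gray}, the edges of the grid are covered by nine separated matchings of~$2^U$.
The edges~$(S, S+*)$ form a tenth one.

If~$y$ is a new variable subject to~$y = 0$, then an addition~$x = y+z$ identifies two variables located at the ends of an edge of a matching.
We can thus copy a variable along any walk in the ten matchings.
Each equation above expresses a variable~$x$, located at some~$S$, as a sum of at most two variables located at~$S$ or at its neighbors in the grid.
Replace any missing summand by a new variable at~$S$ set to zero.
Using walks of length at most~$2$, make a new copy~$y$ of the first summand at~$S$ and a new copy~$z$ of the second one at~$S+*$.
Then replace the equation by the addition~$x = y+z$.

All new variables are copies or zeros, and only a bounded number of them are located at any given set.
We thus have a local system with parameters~$(10,r)$, for an absolute constant~$r$.
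It has a dominant variable, and its solution cone is unimodularly equivalent to~$\pC_A$.
Since~$|U| \le \log_2(mdb) + 4$, the result follows from Propositions~\ref{prop:local} and~\ref{prop:largeFace}.
\end{proof}

We made no attempt to optimize~$c$.
Apart from this constant, the bound is the best possible in terms of~$mdb$: for~$m = b = 1$ and~$A = 0$, the cone has dimension~$d$, which forces~$2^n > d$.

Since the equivalence respects lattices, it also has an arithmetic form.
Every pointed normal affine monoid is isomorphic to the monoid of lattice deformations of some deformed permutahedron, under Minkowski addition and up to translation.

\begin{example}
In the construction, the coordinates~$x_j$ are values of~$\delta$, hence values of~$\ell_f$ by item~(a) in the proof of Proposition~\ref{prop:largeFace}.
Take for~$A$ the single equation~$qx_1 = px_2$, which defines a half-line.
We obtain that every positive fraction~$p/q$ whose numerator and denominator have at most~$2^{n-c-1}$ binary digits is the ratio of two edge lengths of an indecomposable deformed permutahedron in~$\R^n$.
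\end{example}

\section{Rays of the submodular cone}
\label{sec:rays}

\subsection{Elongated rays}

The last example produces very short edges.
It is a stronger requirement that the whole polytope be thin in one coordinate.
Let~$\lambda_n$ be the largest ratio~$\wid_u(g) / \wid_v(g)$ over all rays~$g$ of~$\SC_n$ and all~$u,v$ with~$\wid_v(g) > 0$.
If we normalize~$g$ by~$g(\varnothing) = 0$ and~$g(V-v) = g(V)$ for all~$v$, then~$g$ is an extremal polymatroid rank function and~$\wid_v(g) = g(\{v\})$.
These ratios are thus among those considered by Csirmaz~\cite{Csirmaz}.
The upper bound below is his, and we include a short proof.

\begin{theorem}
\label{thm:elongation}
For all~$n \ge 6$, we have
\(
2^{2^{n-6}} \le \lambda_n \le 2^{2^n}.
\)
\end{theorem}

\begin{proof}
For the upper bound, represent a ray by a function~$g$ vanishing on all sets of size at least~$n-1$.
Its other values are determined up to scaling by~$2^n-n-2$ independent equations~$\ell_g(u,v \mid S) = 0$, whose coefficient vectors have norm at most~$2$.
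By Cramer's rule and Hadamard's inequality, we can take~$g$ integral with~$|g| \le 2^{2^n-n-2}$.
Its widths~$g(\{v\}) - g(\varnothing)$ are then integers smaller than~$2^{2^n}$.

For the lower bound, let~$V := U \sqcup B \sqcup \{o\}$ with~$|U| = n-5$ and~$B = \{b_1, b_2, b_3, b_4\}$.
Let $S_0 = \varnothing, S_1, \dots, S_{N-1}$ be the Gray code on~$U$, where~$N = 2^{n-5}$.
We will place a small ray on~$B+o$ above each~$S_i$, in such a way that consecutive ones share a width.

For~$i \ge 1$, call~$S_i$ a \defn{peak} if it is the upper end of all the edges of the path that contain it, a \defn{valley} if it is the lower end of all of them, and a \defn{turn} in either case.
Along the path, the edges of~$M_1$ alternately add and remove the element~$1$.
Hence exactly one of~$S_{2h+1}$ and~$S_{2h+2}$ is a turn for each~$0 \le h \le N/2-2$.
Together with~$S_{N-1}$, this makes~$N/2$ turns.

For~$1 \le i < N$, set~$a_i := b_j$ if the edge between~$S_{i-1}$ and~$S_i$ belongs to~$M_j$, and set~$a_N := b_4$.
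Note that~$a_i \ne a_{i+1}$.
Let~$w_1 := 1$, and let~$w_{i+1} := 2w_i$ if~$S_i$ is a turn and~$w_{i+1} := w_i$ otherwise, so that~$w_N = 2^{2^{n-6}}$.
For~$T \subseteq B+o$, define~$\rho_{S_0}(T) := \min(|T|,3)$ and, for~$i \ge 1$,
\[
\rho_{S_i}(T) :=
\begin{cases}
w_i \min\big( |T \cap B| + [a_{i+1} \in T], \, 2 \big) & \text{if $S_i$ is a peak,} \\
w_i \min\big( |T \cap B| + [a_{i+1} \in T], \, 3 \big) & \text{if $S_i$ is a valley,} \\
w_i \min\big( |T \cap B|, \, 2 \big) & \text{otherwise.}
\end{cases}
\]
By Example~\ref{ex:smallRays}, each of these functions spans a ray of~$\SC_{B+o}$.

Let~$S$ be the lower end and~$S'$ the upper end of the edge between~$S_{i-1}$ and~$S_i$.
We claim that
\begin{equation}
\label{eq:sandwich}
\partial_{a_i} \rho_S(T) \ge w_i \, \big[ |T \cap B| \le 1 \big] \ge \partial_{a_i} \rho_{S'}(T)
\qquad \text{for all } T \subseteq B+o-a_i,
\end{equation}
with equalities for~$T = \varnothing$ and for~$T = B+o-a_i$.
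The following table lists the possible values of the marginal of~$a_i$, divided by~$w_i$, at either end of this edge.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|cccc}
|T \cap B| & 0 & 1 & 2 & 3 \\
\hline
\text{at $S_0$ or at a valley} & 1 & 1 & 0, \tfrac12 \text{ or } 1 & 0 \\
\text{at a peak} & 1 & 0, \tfrac12 \text{ or } 1 & 0 & 0 \\
\text{elsewhere} & 1 & 1 & 0 & 0
\end{array}
\]
The claim follows, since~$S$ is not a peak and~$S'$ is neither~$S_0$ nor a valley.

Set~$M_4 := \varnothing$.
For~$1 \le j \le 4$ and~$S \subseteq U$, let
\[
\mu_j(S) := 2|S| + [S \text{ is a lower end of } M_j] - [S \text{ is an upper end of } M_j].
\]
Since~$M_j$ is separated, the difference~$\mu_j(S+u) - \mu_j(S)$ vanishes on the edges of~$M_j$ and is at least~$1$ on all other edges.
For~$S \subseteq U$ and~$T \subseteq B+o$, define
\[
f(S \sqcup T) := \rho_S(T) - w_N \sum_{b_j \in T} \mu_j(S) - L \binom{|S|}{2}.
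\]
We choose~$L$ so large that~$\ell_f > 0$ on the squares with both directions in~$U$.
On those with both directions in~$B+o$, we have~$\ell_f = \ell_{\rho_S} \ge 0$.
For~$u \in U$, we have
\begin{align*}
\ell_f(u, o \mid S \sqcup T) & = \partial_o \rho_S(T) \ge 0, \\
\ell_f(u, b_j \mid S \sqcup T) & = w_N \big( \mu_j(S+u) - \mu_j(S) \big) + \partial_{b_j} \rho_S(T) - \partial_{b_j} \rho_{S+u}(T).
\end{align*}
The second value is non-negative by~\eqref{eq:sandwich} if~$(S,S+u) \in M_j$.
Otherwise it is non-negative because all the marginals of the~$\rho_S$ lie in~$[0,w_N]$.
Hence~$f$ is submodular, and~$\wid_o(f) = 1$.

As widths are linear, some ray~$g$ of the face~$\DC(\pP_f)$ has~$\wid_o(g) > 0$.
The function~$\ell_g$ vanishes wherever~$\ell_f$ does.
Since~$\rho_{S_i}$ spans a ray, we get~$g(S_i \sqcup \cdot) = \tau_i \rho_{S_i}$ up to a modular function, for some~$\tau_i \ge 0$.
The two cases of equality in~\eqref{eq:sandwich} give two squares on which~$\ell_f$ vanishes.
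Thus the marginals of~$a_i$ in~$g(S_{i-1} \sqcup \cdot)$ and in~$g(S_i \sqcup \cdot)$ agree both at~$\varnothing$ and at~$B+o-a_i$.
Subtracting, we get~$\tau_{i-1} w_i = \tau_i w_i$, so that all the~$\tau_i$ have a common value~$\tau$.

Finally, $\ell_f$ vanishes on all squares~$(u, o \mid S \sqcup B)$ with~$u \in U$.
Therefore~$\partial_o g(U \sqcup B) = \partial_o g(B)$, and~$\wid_o(g) = \tau \wid_o(\rho_{S_0}) = \tau$.
On the other hand, since the marginals of~$g$ are non-increasing,
\[
\wid_{b_4}(g) \ge \tau \wid_{b_4}(\rho_{S_{N-1}}) = \tau w_N = 2^{2^{n-6}} \wid_o(g). \qedhere
\]
\end{proof}

\subsection{Recognizing rays}

If a submodular function is given by the table of its~$2^n$ values, linear algebra decides whether it spans a ray.
For a matroid rank function, Nguyen's theorem~\cite{Nguyen} does much better: it reduces the question to connectivity, which takes a number of evaluations polynomial in~$n$.
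Matroid rank functions have their marginals in~$\{0,1\}$, and allowing the value~$2$ gives the \defn{$2$-polymatroids}.

\begin{theorem}
\label{thm:pspace}
Given a Boolean circuit computing an integer-valued submodular function on~$2^V$, it is PSPACE-complete to decide whether this function spans a ray of~$\SC_V$.
This remains true if the function is promised to be the rank function of a $2$-polymatroid.
\end{theorem}

\begin{proof}
A submodular function~$f$ spans a ray if and only if the equations~$\ell_g = 0$, taken over the squares where~$\ell_f$ vanishes, have rank~$2^{|V|}-|V|-2$.
This system has exponential size, and each of its coefficients is computable in polynomial time.
The rank of a matrix can be computed in~NC~\cite{Mulmuley}, hence in space polylogarithmic in the size of the matrix~\cite{Borodin}.
So the problem is in PSPACE.

For hardness, let~$\mathcal{X}$ be a family of $k$-subsets of~$V$, with~$2 \le k \le |V|-2$, such that the other $k$-subsets affinely span the hyperplane~$|S| = k$.
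Regard~$\mathcal{X}$ as a graph in which two sets are adjacent when they share~$k-1$ elements.
The function
\[
f(S) := 2\min(|S|,k) - [S \in \mathcal{X}]
\]
is the rank function of a $2$-polymatroid.
The squares on which~$\ell_f$ vanishes are those with both middle sets in~$\mathcal{X}$, and those that avoid~$\mathcal{X}$ and whose middle sets do not have size~$k$.
By Lemma~\ref{lem:rigid}, the span of~$\DC(\pP_f)$ consists of the functions~$\tau \min(|S|,k) - d(S)$, where~$d$ is supported on~$\mathcal{X}$ and satisfies~$d(X) + d(X') = \tau$ for all adjacent~$X,X' \in \mathcal{X}$.
Such a function is modular only if~$\tau = 0$ and~$d = 0$.
The equations say that~$d - \tau/2$ changes sign along each edge of~$\mathcal{X}$.
Hence~$f$ spans a ray if and only if no connected component of~$\mathcal{X}$ is bipartite.

We reduce from the connectivity of a graph~$\Gamma$ whose vertices are the binary words of a given length and whose adjacency is computed by a circuit.
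This problem is PSPACE-hard, see~\cite{LozanoBalcazar}.
Indeed, take a deterministic polynomial space machine with a step counter, so that every configuration leads to one of two final configurations, accepting or rejecting.
Join each non-final configuration to its successor, and the rejecting one to the initial one.
The resulting graph is connected exactly when the machine accepts.

Adding a parity bit, we assume that the vertices of~$\Gamma$ are the words of even weight in~$\{0,1\}^p$.
Let~$q := 2p+2$, and let~$W \subseteq \{0,1\}^q$ consist of
\begin{itemize}
\item the words~$(u,y,00)$ and~$(y,u,11)$, for all vertices~$u$ of~$\Gamma$ and all~$y \in \{0,1\}^p$,
\item the words~$(u,v,01)$, for all vertices~$u,v$ of~$\Gamma$ that are equal or adjacent.
\end{itemize}
In the subgraph of the $q$-cube induced by~$W$, the words of the first kind form two subcubes for each vertex of~$\Gamma$, with no edge between distinct subcubes.
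A word~$(u,v,01)$ has exactly the neighbors~$(u,v,00)$ and~$(u,v,11)$.
Hence this bipartite graph is connected if and only if~$\Gamma$ is.

Let~$V := (\{1, \dots, q\} \times \{0,1\}) \sqcup \{\alpha, \alpha', \alpha''\}$ and~$k := q+1$.
For a word~$w$, let~$R_w$ be the set of the pairs~$(i,w_i)$.
Let~$\mathcal{X}$ consist of the sets~$R_w + \alpha$ for~$w \in W$, together with~$R_0 + \alpha'$ and~$R_0 + \alpha''$, where~$0 \in W$ is the zero word.
To check the spanning condition, take distinct~$a,b \in V$.
Since~$q \ge 4$, some $(k-1)$-set~$R$ avoids~$a$ and~$b$ and contains both~$(i,0)$ and~$(i,1)$ for some~$i$.
Then neither~$R+a$ nor~$R+b$ belongs to~$\mathcal{X}$.

The graph~$\mathcal{X}$ is the graph induced by~$W$ with one triangle attached at the zero word.
It has no bipartite component if and only if~$\Gamma$ is connected.
As a circuit for~$f$ can be built in polynomial time from a circuit for~$\Gamma$, this completes the reduction.
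\end{proof}

\end{document}
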